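\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\mF}{\mathscr F}
\newcommand{\mH}{\mathscr H}
\newcommand{\mU}{\mathscr U}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gb}{\mathfrak b}
\newcommand{\be}{\mathbf e}
\newcommand{\vt}{\vartheta}
\newcommand{\vk}{\varkappa}
\newcommand{\rd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Minimal forms on periodic graphs]{A short proof of the minimal form decomposition for Laplacians on periodic graphs}
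\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Floquet decomposition of discrete Schr\"odinger operators on periodic graphs. Korotyaev and Saburova wrote the fiber operators in terms of a minimal form, and showed that the number $2\cI$ of edges in its support is an invariant of the graph. We give a short self-contained proof of their theorem. A minimal form is the differential of an equivariant map from the vertices to $\R^d$, and a single shift shows that this map can be taken integer-valued. The decomposition is then a Fourier series, and $2\cI$ is the least edge boundary of a fundamental set. One auxiliary assertion of the original statement, that the values of a minimal form contain a basis of $\Z^d$, is false. We prove it for $\cI=d$ and give a counterexample for every $\cI>d$. We also derive the sharp bound $4\cI$ for the measure of the spectrum.
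\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a periodic Schr\"odinger operator on a graph is a finite union of bands, which are the ranges of the eigenvalues of a matrix depending on the quasimomentum. This matrix is not unique, and estimates of the bands are sharper when few of its terms involve the quasimomentum, see \cite{KS14}, \cite{FLP18}. Korotyaev and Saburova \cite{KS20} introduced minimal forms in order to make the number of such terms as small as possible. Their main result \cite[Theorem 2.1]{KS20} gives the corresponding direct integral and an invariant $\cI$ of the graph. The aims of this note are:

$\bullet$ to deduce this theorem from one elementary lemma, with no spanning trees, no Betti numbers and no previously known decomposition;

$\bullet$ to correct the one assertion in it which does not hold as stated;

$\bullet$ to recover the resulting estimates of the bands.

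\subsection{Periodic graphs}
Fix a lattice $\Gamma\subset\R^d$ with a basis $\A=\{a_1,\dots,a_d\}$. We write $x_\A$ for the coordinate vector of $x\in\R^d$ in this basis and put $\Omega=\{x: x_\A\in[0,1)^d\}$. For $n\in\Z^d$ we abbreviate $x+n_1a_1+\dots+n_da_d$ to $x+n$.

Throughout, $\cG=(\cV,\cE)$ is a connected graph with $\cV\subset\R^d$ which is invariant under $\Gamma$ and has a finite quotient $G_*=\cG/\Gamma=(\cV_*,\cE_*)$, the \emph{fundamental graph}. Loops and multiple edges are permitted. Every edge has two orientations, and $\cA$, $\cA_*$ are the sets of oriented edges of $\cG$, $G_*$. An edge from $x$ to $y$ is written $(x,y)$, and the degree $\vk_x$ counts the oriented edges leaving $x$.

We regard the elements of $\cV_*$ and $\cA_*$ as $\Gamma$-orbits, and periodic functions on $\cV$ as functions on $\cV_*$. The edges in an orbit $\be=(v,u)\in\cA_*$ are its \emph{lifts}. Each $x\in v$ is the origin of exactly one lift of $\be$, and each $y\in u$ is the end of exactly one.

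A \emph{fundamental set} is a set $F\subset\cV$ meeting each orbit exactly once. Its \emph{edge boundary} is
$$
\partial F=\{(x,y)\in\cA: x\in F,\ y\notin F\}.
$$

\subsection{Minimal forms}
A \emph{1-form} is a map $\gb:\cA_*\to\R^d$ which changes sign when an edge is reversed. Its \emph{flux} through a cycle (a closed path) of $G_*$ is the sum of its values along the cycle. The \emph{coordinate form} is
$$
\kappa(\be)=y_\A-x_\A,\qquad\text{where $(x,y)$ is any lift of $\be$}.
$$
Let $\mF(\kappa)$ consist of the 1-forms having the same flux as $\kappa$ through every cycle. A form $\gm\in\mF(\kappa)$ is \emph{minimal} if the number of elements $\#\supp\gm$ of its support is the least possible in $\mF(\kappa)$.

\subsection{Schr\"odinger operators on periodic graphs}
For a real periodic function $Q$ on $\cV$ we consider the bounded self-adjoint operator
$$
H=\Delta+Q,\qquad (\Delta f)(x)=\vk_xf(x)-\sum_{(x,y)\in\cA}f(y),\qquad f\in\ell^2(\cV).
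$$

Section 2 contains the statements and a comparison with earlier work. The lemma on minimal forms is proved in Section 3, the main theorem in Section 4, and the spectral estimates in Section 5.

\section{Main results}

\subsection{Decomposition of Schr\"odinger operators}
Let $\T^d=\R^d/(2\pi\Z)^d$ and $\mH=L^2\big(\T^d,\frac{d\vt}{(2\pi)^d};\ell^2(\cV_*)\big)$. For $v\in\cV_*$ let $\hat v$ be the vertex of the orbit $v$ lying in $\Omega$, and fix $v_0\in\cV_*$. The Gelfand transformation and the gauge transformation of \cite{KS20} are
\begin{equation}\label{UW}
(Uf)(\vt,v)=\sum_{n\in\Z^d}e^{-i\ip n\vt}f(\hat v+n),\qquad
(W_\gm g)(\vt,v)=e^{i\ip{w_\gm(v)}\vt}g(\vt,v).
\end{equation}
Here $w_\gm(v)$ is the sum of $\tau-\gm$ along a path from $v_0$ to $v$. The index form $\tau$ is given on a lift $(x,y)$ by $\lfloor y_\A\rfloor-\lfloor x_\A\rfloor$, with integer parts taken coordinatewise. We will not assume any property of $U$ or $W_\gm$.

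\begin{theorem}\label{main}
Let $\gm\in\mF(\kappa)$ be a minimal form, and put $\cI=\frac12\#\supp\gm$.

i) The values of $\gm$ belong to $\Z^d$ and generate this group.

ii) The operator $\mU_\gm=W_\gm U:\ell^2(\cV)\to\mH$ is unitary, and
\begin{equation}\label{dec}
\mU_\gm H\mU_\gm^{-1}=\int_{\T^d}^\oplus H_\gm(\vt)\frac{d\vt}{(2\pi)^d},\qquad H_\gm(\vt)=\Delta_\gm(\vt)+Q,
\end{equation}
where the fiber Laplacian acts on $\ell^2(\cV_*)$ by
\begin{equation}\label{fib}
(\Delta_\gm(\vt)f)(v)=\vk_vf(v)-\sum_{\be=(v,u)\in\cA_*}e^{i\ip{\gm(\be)}\vt}f(u).
\end{equation}

iii) If $\gm'\in\mF(\kappa)$ is also minimal, then $\Delta_{\gm'}(\vt)$ is unitarily equivalent to $\Delta_\gm(\vt)$ for every $\vt\in\T^d$.

iv) Exactly $2\cI$ of the functions $e^{i\ip{\gm(\be)}{\cdot}}$, $\be\in\cA_*$, in \eqref{fib} are not identically $1$.

v) We have
\begin{equation}\label{inv}
2\cI=\min\{\#\partial F: F\text{ is a fundamental set}\}.
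\end{equation}
In particular, $\cI$ is independent of the minimal form, of the embedding of $\cG$ into $\R^d$, and of the basis of $\Gamma$.
\end{theorem}

\noindent\textbf{Remarks.} 1) As in \cite{KS20}, a change of embedding keeps the same group of automorphisms of $\cG$ acting by translations. The group does matter: the square lattice has $\cI=2$ for $\Gamma=\Z^2$ and $\cI=3$ for $\Gamma=2\Z\times\Z$.

2) Theorem \ref{main} contains all of \cite[Theorem 2.1]{KS20} except the second assertion of item i) there, which is the following.

\smallskip
\noindent(B) \emph{After a suitable change of the basis of $\Gamma$, the values of $\gm$ on some $d$ edges form an orthonormal basis of $\Z^d$.}
\smallskip

\noindent This assertion is false in general. The next proposition says what is true instead.

\begin{proposition}\label{basis}
i) Every minimal form $\gm$ takes $d$ linearly independent values, so that $\cI\ge d$. These values become the standard unit vectors in the coordinates given by a basis of some sublattice of $\Gamma$ of finite index.

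ii) Assertion {\rm(B)} holds if and only if the values of $\gm$ contain a basis of $\Z^d$. It always holds when $\cI=d$.

iii) For all integers $k>d\ge1$ there is a periodic graph in $\R^d$ with $\cI=k$ whose minimal form is unique and does not satisfy {\rm(B)}.
\end{proposition}

The simplest counterexample is $\cV=\Gamma=\Z$, with $x$ joined to $x\pm2$ and $x\pm3$. Assertion (B) is absent from the magnetic version of the theorem \cite[Theorem 2.1]{KS18}. In \cite{KS20} it is used for the effective mass estimates (Theorem 2.5 there), about which we make no claim.

\medskip

We now compare the proof with earlier work. In \cite{KS20} minimal forms are first classified by minimal spanning trees, through a count of Betti numbers (Lemma 3.1, Theorem 3.2). Next the image and kernel of the flux map are studied (Propositions 4.1, 4.2). Finally a decomposition taken from \cite{KS14} is conjugated by a gauge transformation (Theorems 4.3, 4.4). Spanning trees and this gauge transformation are also the tools in the recent paper \cite[Section 3.2]{Sa26}. Here the classification is replaced by the few lines of Lemma \ref{key}.ii). The transform is then written down directly, and invariance needs no analysis of fluxes.

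Several ingredients are known. Equivariant maps of a periodic graph into $\R^d$ are the periodic realizations of Kotani and Sunada \cite{KoS01}, \cite{Su13}, and Lemma \ref{key}.i) is their standard description by 1-forms. The Fourier computation is the usual one, cf.\ \cite{KS14}, \cite{Su13}. Minimizing the number of edges which leave a fundamental domain was suggested in \cite{KS14} and \cite{FLP18}. Formula \eqref{inv} is equivalent to the description of $\cI$ by a minimum over embeddings in \cite[Section 1.3]{KS22}, which refers back to \cite[Theorem 3.2]{KS20}. In the language of gain graphs \cite{Z89}, \cite{Z98}, $\cI$ is a frustration index, and shifting a set of vertices to remove an edge from the support is the familiar operation of switching. Our simplification is to switch a residue class of the realization modulo $\Z^d$, which gives integrality in one step.

\subsection{Estimates of the Lebesgue measure of the spectrum}
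Let $\nu=\#\cV_*$, and let $\lambda_1(M)\le\dots\le\lambda_\nu(M)$ denote the eigenvalues of a self-adjoint operator $M$ on $\ell^2(\cV_*)$. The spectrum of the direct integral of a continuous family of Hermitian matrices over $\T^d$ is the union of their spectra, see \cite[Theorem XIII.85]{RS78}. So by \eqref{dec}, $\sigma(H)$ is the union of the bands
$$
\sigma_j(H)=\{\lambda_j(H_\gm(\vt)):\vt\in\T^d\},\qquad j=1,\dots,\nu.
$$
Let $H^0$ be the sum of $Q$ and the Laplacian of the graph obtained from $G_*$ by deleting the edges of $\supp\gm$. Let $\vk_v^\gm$ be the number of edges of $\supp\gm$ leaving $v$. The principal application of Theorem \ref{main} is the following result \cite[Theorem 2.4]{KS20}.

\begin{theorem}\label{est}
i) For every $j$ we have $\sigma_j(H)\subset\big[\lambda_j(H^0),\ \lambda_j(H^0)+2\max_v\vk_v^\gm\big]$.

ii) The Lebesgue measure of the spectrum obeys
\begin{equation}\label{meas}
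|\sigma(H)|\le\sum_{j=1}^\nu|\sigma_j(H)|\le4\cI.
\end{equation}

iii) For all integers $\beta\ge d\ge1$ there is a periodic graph with $\cI=d$ and $\#\cE_*-\#\cV_*+1=\beta$ on which both inequalities in \eqref{meas} are equalities for every $Q$.
\end{theorem}

\section{Minimal forms and realizations}

A \emph{realization} is a map $p:\cV\to\R^d$, not necessarily injective, such that
$$
p(x+n)=p(x)+n,\qquad x\in\cV,\quad n\in\Z^d.
$$
If $p$ is a realization or a periodic function, then $\rd p(\be)=p(y)-p(x)$ is the same for all lifts $(x,y)$ of $\be$. This defines a 1-form $\rd p$.

\begin{lemma}\label{key}
i) The set $\mF(\kappa)$ consists exactly of the forms $\rd p$, where $p$ is a realization.

ii) If $\rd p$ is minimal, then its values lie in $\Z^d$.
\end{lemma}

\begin{proof}
i) The realizations are the maps $p(x)=x_\A+w(x)$ with periodic $w$, and for them $\rd p=\kappa+\rd w$. The fluxes of $\rd w$ telescope to zero. Conversely, a form with zero fluxes equals $\rd w$, where $w(v)$ is its sum along any path in $G_*$ from $v_0$ to $v$.

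ii) Suppose that $t=p(y)-p(x)\notin\Z^d$ for some edge $(x,y)\in\cA$. Define a new realization by
$$
q(z)=\begin{cases}p(z)-t,& \text{if } p(z)\in p(y)+\Z^d,\\ p(z),&\text{otherwise.}\end{cases}
$$
Since $q(z)$ is determined by $p(z)$, the form $\rd q$ vanishes wherever $\rd p$ does. It also vanishes on the orbit of $(x,y)$, because $q(y)=p(x)=q(x)$. Thus $\rd q\in\mF(\kappa)$ has a smaller support than $\rd p$, a contradiction.
\end{proof}

\section{Direct integrals}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{key}, $\gm$ is integer-valued and $\gm=\rd p$ for a realization $p$. Subtracting a constant, we assume $p(\hat v_0)=0$. Since $\cG$ is connected, $p$ maps $\cV$ into $\Z^d$.

i) For any $n\in\Z^d$, the values of $\gm$ along a path from $\hat v_0$ to $\hat v_0+n$ add up to $p(\hat v_0+n)-p(\hat v_0)=n$.

ii) The realization $r(x)=\lfloor x_\A\rfloor$ vanishes on $\cV\cap\Omega$, and $\tau-\gm=\rd(r-p)$. Hence $w_\gm(v)=-p(\hat v)$, and \eqref{UW} gives
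\begin{equation}\label{four}
(\mU_\gm f)(\vt,v)=\sum_{x\in v}e^{-i\ip{p(x)}\vt}f(x).
\end{equation}
On each orbit $v$ the map $p$ is a bijection onto $\Z^d$. So $\mU_\gm$ takes the standard basis of $\ell^2(\cV)$ onto the orthonormal basis $\{e^{-i\ip n\vt}\delta_v\}_{n\in\Z^d,\,v\in\cV_*}$ of $\mH$, and is unitary.

Let $f$ be finitely supported. On the lifts $(x,y)$ of $\be$ we have $p(x)=p(y)-\gm(\be)$. Grouping the edges by orbits, we get
$$
\sum_{x\in v}e^{-i\ip{p(x)}\vt}\sum_{(x,y)\in\cA}f(y)
=\sum_{\be=(v,u)\in\cA_*}e^{i\ip{\gm(\be)}\vt}\sum_{y\in u}e^{-i\ip{p(y)}\vt}f(y).
$$
As $\vk_x$ and $Q(x)$ are constant on orbits, this means that $(\mU_\gm Hf)(\vt,\cdot)=H_\gm(\vt)(\mU_\gm f)(\vt,\cdot)$. By continuity we obtain \eqref{dec}.

iii) Write $\gm'=\rd p'$ with an integer-valued realization $p'$. Then $w=p'-p$ is periodic, and $\gm'(\be)=\gm(\be)+w(u)-w(v)$ for $\be=(v,u)$. By \eqref{fib},
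$$
\Delta_{\gm'}(\vt)=e^{-i\ip w\vt}\Delta_\gm(\vt)\,e^{i\ip w\vt}.
$$

iv) The function $e^{i\ip{\gm(\be)}\cdot}$ is identically $1$ if and only if $\gm(\be)=0$.

v) The rule $F=q^{-1}(0)$ is a bijection between integer-valued realizations $q$ and fundamental sets $F$. Its inverse is given by $q(x+n)=n$ for $x\in F$. Every $\be\in\cA_*$ has exactly one lift $(x,y)$ with $x\in F$, and $\rd q(\be)=q(y)$ is nonzero precisely when $y\notin F$. Therefore
$$
\#\partial F=\#\supp\rd q\ge2\cI,
$$
with equality for $q=p$. This proves \eqref{inv}, whose right-hand side involves only the graph and the orbits of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{basis}]
Passing to another basis of $\R^d$ multiplies the coordinate form, and hence all minimal forms, by an invertible matrix $L$. The bases of $\Gamma$ correspond exactly to $L\in GL(d,\Z)$.

i) Choose one edge from each pair of opposite edges in $\supp\gm$. By Theorem \ref{main}.i), the $\cI$ values of $\gm$ on these edges generate $\Z^d$. So $d$ of them, say $\gm(\be_1),\dots,\gm(\be_d)$, are linearly independent. The vectors of $\Gamma$ with these coordinates form the required basis of a sublattice.

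ii) The group $GL(d,\Z)$ acts transitively on the bases of $\Z^d$, which gives the criterion. If $\cI=d$, then the $d$ generators in i) form a basis of $\Z^d$.

iii) Take $\cV=\Gamma$, and join each $x$ to $x\pm s$ for every $s$ in the $k$-element set
$$
\{2a_1,\ 3a_1,\ \dots,\ (k-d+2)a_1\}\cup\{a_2,\dots,a_d\}.
$$
The graph is connected, since $a_1=3a_1-2a_1$. Its fundamental graph is one vertex with $k$ loops. Each loop is a cycle, so $\mF(\kappa)=\{\kappa\}$ and $\cI=k$. The first coordinate of a value of $\kappa$ is nonzero only for the steps $\pm ja_1$, $j\ge2$. Any $d$ linearly independent values come from one such step and from $\pm a_2,\dots,\pm a_d$. Their determinant is $\pm j\ne\pm1$, so (B) fails by ii).
\end{proof}

\section{Proof of the estimates}

For completeness we include the variational argument, which is that of \cite{KS14}, \cite{KS20}.

\begin{proof}[Proof of Theorem \ref{est}]
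i), ii) Let $B$ be multiplication by $\vk_v^\gm$. By \eqref{fib},
$$
\ip{(H_\gm(\vt)-H^0)f}f=\frac12\sum_{\be=(v,u)\in\supp\gm}\big|f(v)-e^{i\ip{\gm(\be)}\vt}f(u)\big|^2.
$$
Since $|a-b|^2\le2|a|^2+2|b|^2$, it follows that $H^0\le H_\gm(\vt)\le H^0+2B$. The min-max principle gives
$$
\sigma_j(H)\subset\big[\lambda_j(H^0),\lambda_j(H^0+2B)\big].
$$
This implies i), because $\|B\|=\max_v\vk_v^\gm$. The lengths of these intervals add up to $2\Tr B=2\,\#\supp\gm=4\cI$, which proves ii).

iii) Take a finite connected graph $G_1$ with Betti number $\beta-d$, and attach a copy of it by a fixed vertex $v_0$ to every vertex of the standard lattice graph $\Z^d$. Then $G_*$ is $G_1$ with $d$ extra loops at $v_0$, so its Betti number is $\beta$. The vertices of one copy form a fundamental set with $2d$ boundary edges. Since $\cI\ge d$, we get $\cI=d$, and the minimal form associated with this set gives
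$$
H_\gm(\vt)=H^0+t(\vt)P,\qquad t(\vt)=\sum_{s=1}^d(2-2\cos\vt_s),
$$
where $P$ is the orthogonal projection onto $\delta_{v_0}$. The range of $t$ is $[0,4d]$, so by monotonicity $\sigma_j(H)=[\lambda_j(H^0),\lambda_j(H^0+4dP)]$. These bands have total length $4d\Tr P=4\cI$. As $P$ has rank one, the min-max principle gives $\lambda_j(H^0+4dP)\le\lambda_{j+1}(H^0)$ for $j<\nu$. Thus the bands have disjoint interiors, and $|\sigma(H)|=4\cI$.
\end{proof}

\end{document}
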